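# A product-form theorem for weakly reversible reaction networks of arbitrary deficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Craciun and Kurtz proved that weakly reversible networks of deficiency zero have product-form Poisson stationary distributions. We show that the product form gives the stationary moments of every weakly reversible network, up to constant factors from above and below. For a network of deficiency $\delta$, the factors depend on the rate constants only through $\delta$ explicit numbers. They do not depend on the volume, the conserved totals or the relative speeds of the linkage classes. With the same uniformity we prove Poisson bounds for the upper tail and exponential bounds for the lower tail. It follows that, at large volume, the stationary distributions concentrate exponentially on a compact positive invariant set of the rate equations. The scaled non-equilibrium potentials converge along subsequences to global Lyapunov functions.

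## 1. Introduction

### 1.1 Setting

A reaction network on $d$ species is a finite loopless directed graph whose vertices, the *complexes*, lie in $\mathbb N^d$, where $\mathbb N=\{0,1,\dots\}$. It is *weakly reversible* if every edge, or *reaction*, lies on a directed cycle. We use multi-index notation, write $|\cdot|$ for the $\ell^1$ norm, and put
$$(x)_u=\prod_i x_i(x_i-1)\cdots(x_i-u_i+1).$$

The reaction $y\to y'$ moves a state $x\ge y$ to $x-y+y'$. Under mass-action kinetics it does so at rate $\kappa_{y\to y'}(x)_y$. In a weakly reversible network every move can be undone, so $\mathbb N^d$ splits into closed communicating classes. Write $x\sim x'$ if $x$ and $x'$ lie in the same class. This relation depends only on the network, and it is preserved by adding any $z\in\mathbb N^d$ to both states.

Rate constants $\kappa^0$ are *complex balanced at* $c\in\mathbb R^d_{>0}$ if the numbers $\kappa^0_{y\to y'}c^y$ form a circulation on the graph. Anderson, Craciun and Kurtz [1] proved that the stationary distribution on each class $\Gamma$ is then
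$$\pi^0(x)=\frac1{Z_\Gamma}\frac{c^x}{x!},\qquad x\in\Gamma. \tag{1.1}$$
If the network is weakly reversible and has deficiency zero, all rate constants are complex balanced.

### 1.2 Previous results

Formula (1.1) essentially characterizes complex balance [2], and at positive deficiency complex balance is a non-generic condition [3]. For general weakly reversible networks, even the existence of a stationary distribution was a conjecture [4] until recently. It was proved for two species in [5], and in general by Cappelletti and Cuniberti [6] and by Peng, Deng, Zou and Li [7].

The theorem of [6] allows bounded state-dependent rate coefficients. The best general information about the distribution that I know is the bound of [7]: for each $\varepsilon>0$,
$$x!\,\pi(x)\le C_\varepsilon\exp\big(\varepsilon|x|\log(2+|x|)\big), \tag{1.2}$$
where $C_\varepsilon$ depends on the rate constants and on the class. This controls the far tail of one fixed chain. It does not say where the mass lies, or how it moves when the volume or the conserved totals change.

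At large volume, Anderson, Craciun, Gopalkrishnan and Wiuf [8] showed that $-V^{-1}\log\pi_V$ converges to a Lyapunov function for complex balanced systems and for certain other models, such as birth–death systems. Fang and Gao [9] studied the resulting partial differential equation and solved it in special cases. Large deviations for a class of strongly endotactic networks are treated in [10].

### 1.3 New results

Let $\kappa^0$ be complex balanced and let $K\ge1$. We consider arbitrary rate functions satisfying
$$K^{-1}\kappa^0_{y\to y'}(x)_y\le\lambda_{y\to y'}(x)\le K\kappa^0_{y\to y'}(x)_y . \tag{1.3}$$
As explained below, every weakly reversible mass-action system has this form. The chain is non-explosive and positive recurrent on every class [6]. Our argument reproves this along the way.

For a class $\Gamma$, let $\pi$ be the stationary distribution and let $\pi^0$ be the product form (1.1). Write $\mathsf E$ and $\mathsf E^0$ for their expectations, and put $m_i=1+\mathsf E^0X_i$.

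**Theorem 1.** *Fix a weakly reversible network and $K\geq1$. There are constants $C$ and $C_u$ $(u\in\mathbb N^d)$ such that the following hold for every complex balanced $\kappa^0$, every kinetics satisfying (1.3), and every class $\Gamma$.*

*(a) For every $u\in\mathbb N^d$,*
$$C_u^{-1}\,\mathsf E^0(X)_u\le \mathsf E(X)_u\le C_u\,\mathsf E^0(X)_u .$$

*(b) For all $s\in[1,\infty)^d$ and $u,x\in\mathbb N^d$,*
$$\mathsf E\,s^X\le \exp\Big(C\sum_i m_i(s_i-1)\Big),\qquad \mathsf E(X)_u\le (Cm)^u,\qquad \pi(x)\le\frac{(Cm)^x}{x!}.$$

*(c) For every species $i$, $\ \pi(X_i\le m_i/C)\le Ce^{-m_i/C}$.*

The constants do not depend on $\kappa^0$ or $\Gamma$. Thus some species may be abundant while others are rare, and time scales may be arbitrarily far apart. Part (a) gives the order of magnitude of every mean copy number and every stationary reaction rate, however small. Part (b) replaces the superexponential error in (1.2) by $C^{|x|}$, which is the best possible form in view of (1.1).

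**The role of the deficiency.** Let $\kappa$ be any positive rate constants on a weakly reversible network with set of complexes $\mathcal C$. Choose $T\in\mathbb R^{\mathcal C}_{>0}$ so that $\kappa_{y\to y'}T_y$ is a circulation. The matrix-tree theorem gives such a $T$, and it is unique up to a factor on each connected component, or *linkage class*.

Let $U\subset\mathbb R^{\mathcal C}$ consist of the functions $y\mapsto y\cdot\eta+a_y$, where $\eta\in\mathbb R^d$ and $a$ is constant on linkage classes. The codimension of $U$ is the deficiency $\delta$ (compare [3]). Put
$$\log K(\kappa)=\operatorname{dist}_\infty(\log T,U).$$
Write $\log T_y=y\cdot\log c+a_y+r_y$ with $\|r\|_\infty=\log K(\kappa)$. Then $\kappa^0_{y\to y'}=e^{r_y}\kappa_{y\to y'}$ is complex balanced at $c$, and (1.3) holds with $K=K(\kappa)$.

So Theorem 1 applies to every weakly reversible mass-action system. Its constants depend on $\kappa$ only through the class of $\log T$ in $\mathbb R^{\mathcal C}/U\cong\mathbb R^\delta$. When $\delta=0$ we have $K(\kappa)=1$ and $\pi=\pi^0$, which is the case treated in [1].

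For example, the reversible futile cycle
$$S+E\rightleftarrows SE\rightleftarrows P+E,\qquad P+F\rightleftarrows PF\rightleftarrows S+F$$
has $\delta=1$. The one relevant number is the product of the forward rate constants divided by the product of the backward ones. Once it is fixed, Theorem 1 holds uniformly in all eight rate constants and all totals of enzyme and substrate. For deterministic bounds in a similar spirit, see [11].

**Large volume.** Fix any positive $\kappa$ on a weakly reversible network. The rate equation is
$$\dot\xi=f(\xi)=\sum_{y\to y'}\kappa_{y\to y'}\,\xi^y\,(y'-y). \tag{1.4}$$
Let $S$ be the span of the vectors $y'-y$, let $\xi_0\in\mathbb R^d_{>0}$, and put $P=(\xi_0+S)\cap\mathbb R^d_{>0}$. Take states $x_V$ with $x_V/V\to\xi_0$ as $V\to\infty$. Let $\pi_V$ be the stationary distribution on the class $\Gamma_V$ of $x_V$, for the rate constants $V^{1-|y|}\kappa_{y\to y'}$.

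**Theorem 2.** *(a) There is a nonempty compact set $\mathcal A\subset P$, invariant under (1.4), such that $\pi_V(X/V\notin O)$ is exponentially small in $V$ for every neighbourhood $O$ of $\mathcal A$ in $\mathbb R^d$. Every limit of the laws of $X/V$ is an invariant measure of (1.4).*

*If (1.4) has a globally asymptotically stable equilibrium $\xi^*$ in $P$, then $\mathcal A=\{\xi^*\}$. In that case the long-time and large-volume limits commute.*

*(b) Every sequence $V\to\infty$ has a subsequence along which $-V^{-1}\log\pi_V(x)\to I(\xi)$ whenever $x\in\Gamma_V$ and $x/V\to\xi\in P$. The limit $I$ has the following properties.*

- *It is finite and locally Lipschitz, and $\min I=0$.*
- *It is bounded away from zero outside each neighbourhood of $\mathcal A$, and $I(\xi)\ge\sum_i\xi_i\log\xi_i-C|\xi|$ for some $C$.*
- *It is nonincreasing along every trajectory of (1.4) in $P$.*
- *Wherever it is differentiable on $P$,*
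$$\sum_{y\to y'}\kappa_{y\to y'}\,\xi^y\big(e^{(y'-y)\cdot\nabla I(\xi)}-1\big)=0. \tag{1.5}$$

I do not prove that $I$ is independent of the subsequence, nor a pointwise lower bound matching Theorem 1(b). The constants are obtained by compactness and are not explicit.

### 1.4 Method

The proof is a maximum principle for the moment generating function. Near a state $\bar x$, the product form decays like $e^{-w\cdot x}$, where $w=\log(\bar x/c)$. Suppose the tilted measure $e^{p\cdot x}\pi$ is concentrated near $\bar x$, and that $p$ and $w-p$ order short integer vectors in the same way, with large gaps. Section 3 shows that the tilted measure must then put at least half its mass on the minimizers of $p\cdot x$ in $\Gamma$.

Section 4 constructs a barrier function that produces exactly this situation wherever the logarithm of the generating function touches it. Section 5 deduces the tail bounds. Section 6 obtains the two-sided comparison by applying those bounds to larger networks that measure the moments of the given one.

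Three ideas are borrowed. The selection of slopes in Section 4 is a quantitative variant of the affine approximation in [12], which is also used in [6, 7]. Ranking a transition by the weight of its unused molecules is central to [6, 7]. Step 4 of Section 3 adapts the termination argument for signature-based Gröbner bases [13]. No result from these four papers is assumed.

## 2. Preliminaries

A positive circulation is a combination, with positive coefficients, of all the simple directed cycles $\ell$ of the graph. To see this, subtract a small multiple of each cycle and decompose the remainder. So we may write
$$\kappa^0_{y\to y'}c^y=\sum_{\ell\ni(y\to y')}\epsilon_\ell,\qquad \epsilon_\ell>0.$$

A *channel* $k$ is a cycle $\ell$ together with one of its reactions $y_k\to y_k'$. Put $\epsilon_k=\epsilon_\ell$ and $\zeta_k=y'_k-y_k$. Splitting each rate among its channels in proportion to $\epsilon_k$, we write the generator as
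$$\mathcal Lf(x)=\sum_k\lambda_k(x)\big(f(x+\zeta_k)-f(x)\big),\qquad K^{-1}\epsilon_k\frac{(x)_{y_k}}{c^{y_k}}\le\lambda_k(x)\le K\epsilon_k\frac{(x)_{y_k}}{c^{y_k}}. \tag{2.1}$$

A pair of real vectors $(p,q)$ is **$(R,\rho)$-aligned** if, for every integer vector $v$ with $\|v\|_\infty\le R$, one of the following holds:

- $p\cdot v=q\cdot v=0$;
- $p\cdot v$ and $q\cdot v$ have the same sign, and both have absolute value at least $R\rho$.

A state $x$ is **$p$-minimal** if $p\cdot x\le p\cdot x'$ for all $x'\sim x$. We write ${\uparrow}u=u+\mathbb N^d$.

We often use Dickson's lemma: every subset of $\mathbb N^d$ has finitely many minimal elements. In particular, a nondecreasing map from $\mathbb N^d$ to a totally ordered set has a well-ordered range.

## 3. The local principle

**Proposition 3.** *There is an integer $R_0$, depending only on the network, with the following property. Let $\rho\ge1$, let $(p,q)$ be $(R_0,\rho)$-aligned, and put $w=p+q$. Let $\epsilon_\ell>0$, let $\beta_k:\mathbb N^d\to(0,\infty)$, and let $\mu$ be a probability measure on $\mathbb N^d$. Assume:*

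*(H1) There is a set $\Omega$ such that, for every $k$, we have $|\log\beta_k|\le\rho$ on $\Omega$ and*
$$\mu\big((1+\beta_k)1_{\Omega^c}\big)\le e^{-R_0(\rho+|q|)}.$$

*(H2) For every $g:\mathbb N^d\to[0,1]$ with $\mu(g)\ge\frac12$,*
$$\sum_k\sum_{z\in\mathbb N^d}\mu(z+y_k)\,\beta_k(z+y_k)\,\epsilon_ke^{w\cdot y_k}\Big(e^{p\cdot\zeta_k}g(z+y_k')-g(z+y_k)\Big)\ge0. \tag{3.1}$$

*Then the $p$-minimal states have $\mu$-measure at least $\frac12$.*

If all reactions were always enabled, the test function $g=1$ would suffice. The work lies in constructing $g$ when they are not. We build it from $\mu$ itself.

**Proof.** Suppose the proposition is false, and for each $n$ take a counterexample with $R_0=n$. Fix a nonprincipal ultrafilter on the indices $n$. "Almost all $n$" refers to this ultrafilter.

We suppress $n$ and view sequences of reals as elements of the ultrapower ${}^*\mathbb R$. States and integer vectors are always ordinary ones, independent of $n$. The ordered field ${}^*\mathbb R$ is countably saturated: a countable system of inequalities in one unknown is solvable if every finite subsystem is.

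**Step 1: orders of magnitude.** Let $\mathbb G$ be the quotient of ${}^*\mathbb R$ by the subgroup of elements bounded in absolute value by an ordinary integer multiple of $\rho$. It is an ordered $\mathbb Q$-vector space. Write $[a]$ for the class of $a$. By alignment, for each $v\in\mathbb Z^d$ either $p\cdot v=q\cdot v=0$, or $[p\cdot v]$, $[q\cdot v]$ and $[w\cdot v]$ are nonzero and have the same sign.

Define
$$\phi(u)=[-\log\mu({\uparrow}u)]$$
if $-\log\mu({\uparrow}u)\le j(\rho+|q|)$ for some $j\in\mathbb N$, and put $\phi(u)=\infty$ otherwise. Then $\phi(0)=0$ and $\phi$ is nondecreasing, so its range is well-ordered.

Suppose $\phi(u)<\infty$. The set $\{\phi>\phi(u)\}$ is a finite union of sets ${\uparrow}u'$. The measure of each of these, and of $\Omega^c$, is an infinitesimal fraction of $\mu({\uparrow}u)$. Hence
$$\mu\{x\in\Omega:\ x\ge u,\ \phi(x)=\phi(u)\}\ge\tfrac12\,\mu({\uparrow}u). \tag{3.2}$$

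**Step 2: passing from $q$ to $p$.** Let $\mathbb H\subset\mathbb G$ be the countable $\mathbb Q$-subspace spanned by the $[q_i]$ and the finite values of $\phi$. There is a $\mathbb Q$-linear map $\sigma:\mathbb H\to{}^*\mathbb R$ such that
$$\sigma[q\cdot v]=p\cdot v\quad(v\in\mathbb Z^d),\qquad [\sigma a]>0\ \text{ whenever }a>0.$$

Alignment defines such a map on the span of the $[q_i]$. To extend it to one more basis vector $a$, we require $\sigma a>\sigma b+j\rho$ for all $b<a$ in the current domain, and $\sigma a<\sigma b-j\rho$ for all $b>a$ in that domain, for every $j\in\mathbb N$. These countably many conditions are finitely solvable, hence solvable. Induction gives $\sigma$.

Put $\alpha(x)=\sigma\phi(x)$ and
$$H(x)=[q\cdot x]-\phi(x),\qquad\text{so that}\qquad \sigma H(x)=p\cdot x-\alpha(x).$$
We use the convention $\sigma(\pm\infty)=\pm\infty$. The function $\alpha$ is nondecreasing and $\alpha(0)=0$.

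**Step 3: fast copies.** For $z\in\mathbb N^d$, the *copy* $(z,\ell)$ of a cycle $\ell$ has vertices $z+y$, $y\in\ell$. Its *edges* are the pairs $(z,k)$ with $k$ a channel of $\ell$. The edge $(z,k)$ joins $z+y_k$ to $z+y'_k$.

The *level* of the copy, and of each of its edges, is $\operatorname{lev}=[w\cdot z-\log\epsilon_\ell]$. The *speed* of the vertex $x=z+y$ in this copy is
$$H(x)+[\sigma H(x)]-\operatorname{lev}=[\log\epsilon_\ell+w\cdot y]-\phi(x)-[\alpha(x)]. \tag{3.3}$$
Within a copy, speed is a strictly increasing function of $H$. For fixed $\ell$ and $y$, it is a strictly decreasing function of $\phi(z+y)$, and so it is nonincreasing in $z$.

Call a copy *balanced* if $H$ is constant on its vertices. Let $s^*$ be the largest speed of a vertex in an unbalanced copy. If an unbalanced copy exists, this maximum exists by Dickson's lemma, and it is finite. If there is none, put $s^*=-\infty$.

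Call a copy and its edges *fast* if some vertex has speed greater than $s^*$. A fast copy is balanced, and $H$ is finite on it. Write $x\equiv x'$ if $x=x'$ or if the two states are joined by an undirected path of fast edges. Then $H$ is constant on $\equiv$-classes. By (3.3) we also have:

$(*)$ If a $\equiv$-class contains a fast edge $e$, then a path that meets this class and has all levels at most $\operatorname{lev}(e)$ consists of fast edges.

**Step 4: finitely many descent directions.** We claim that there is a finite set $G\subset\mathbb Z^d$, with $p\cdot v\ge0$ for $v\in G$, such that each $\equiv$-class contains a point $\underline x$ and is contained in $\underline x+\mathbb NG$. Here $\mathbb NG$ is the monoid generated by $G$.

Order $\mathbb Z^d$ by $[w\cdot v]$, breaking ties lexicographically. Order the edges $(z,k)$ by level, then by $z$ lexicographically, then by $k$. Denote both orders by $\prec$. They are translation invariant, and for an edge $e$ we have $e+a\prec e+b$ exactly when $a\prec b$.

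On a $\equiv$-class with more than one point, $[q\cdot x]$ equals $\phi(x)$ plus a constant. So $\prec$ well-orders the states of the class, and also its fast edges. Let $\underline x$ be the least state in the class of $x$.

For each $x\neq\underline x$, choose a simple fast path $\gamma_x$ from $x$ to some state $x-v_x\prec x$, such that its largest edge $e_x$ is as small as possible. By Dickson's lemma there is a finite set of such states $x_0$ with the following property: for every $x\ne\underline x$, one of them satisfies
$$e_x=e_{x_0}+a,\qquad x=x_0+b,\qquad a,b\in\mathbb N^d .$$

Suppose $a\prec b$. The path $\gamma_{x_0}+a$ has largest edge $e_x$, so it is fast by $(*)$. Both of its ends precede $x$. Follow $\gamma_x$ until just before it uses $e_x$, and then follow $\gamma_{x_0}+a$ away from $e_x$. This reaches a state preceding $x$ using only edges smaller than $e_x$, contrary to the choice of $\gamma_x$.

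Therefore $b\preceq a$. The path $\gamma_{x_0}+b$ starts at $x$ and all its edges are $\preceq e_x$. It is fast by $(*)$, so $x\equiv x-v_{x_0}\prec x$. The claim follows by well-founded induction, with $G=\{v_{x_0}\}$.

**Step 5: a uniform inequality.** Fix $u,u'\in\mathbb N^d$ with $\phi(u)<\infty$. We claim that for almost all $n$,
$$p\cdot x'-\alpha(u')\ge p\cdot x-\alpha(u)\quad\text{simultaneously for all } x\equiv x' \text{ with }\phi(x)=\phi(u),\ x'\ge u'. \tag{3.4}$$
If $\phi(u')=\infty$, there are no such pairs. Otherwise the inequality holds in ${}^*\mathbb R$ for each single pair, because $\sigma H(x)=\sigma H(x')$ and $\alpha(x')\ge\alpha(u')$. It remains to reduce to finitely many pairs.

Consider the values
$$[q\cdot(x-\underline x)]=\phi(u)-\phi(\underline x)$$
as $x$ ranges over $\{\phi=\phi(u)\}$. The left side lies in a well-ordered set, by Step 4 and Dickson's lemma. The right side admits no infinite strictly increasing sequence. So there are only finitely many values, and $x-\underline x$ lies in finitely many cosets of the lattice $\{v\in\mathbb Z^d:p\cdot v=0\}$.

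Let $G'$ consist of $G$ together with a basis of this lattice and its negative. Since $x'-\underline x\in\mathbb NG$, the set $D$ of differences $x'-x$ occurring in (3.4) lies in finitely many translates of $\mathbb NG'$. Dickson's lemma, applied to coefficient vectors, gives a finite $D_0\subset D$ with $D\subset D_0+\mathbb NG'$. For almost all $n$, the inequality holds for the differences in $D_0$, and $p\cdot v\ge0$ for all $v\in G'$. This proves (3.4).

**Step 6: the case $s^*=-\infty$.** Every copy containing a state with finite $H$ is now fast. So if $\phi(x)=0$, the $\equiv$-class of $x$ is its whole communicating class. By (3.4) with $u=u'=0$, for almost all $n$ every state with $\phi(x)=0$ is $p$-minimal. These states have measure at least $\frac12$ by (3.2). This contradicts the choice of counterexamples.

**Step 7: the case $s^*>-\infty$.** For each channel $k$, divide the $z$ for which $(z,k)$ is not fast into three sets:

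- $Z_k^{=}$: the source and the target both have speed $s^*$;
- $Z_k^{\downarrow}$: the source has speed $s^*$ and the target has smaller speed;
- $Z_k^{<}$: the source has speed less than $s^*$.

Let $\mathcal U$ be the finite set consisting of $0$ and of the states $z+y_k$ and $z+y_k'$, for all $k$ and all $z$ minimal in one of these three sets. For each $n$ define $g$ by
$$e^{p\cdot x}g(x)=\inf\big\{e^{p\cdot x'-\alpha(u')}:\ x'\equiv x,\ u'\in\mathcal U,\ u'\le x'\big\}.$$
For almost all $n$ this function has three properties.

1. The function $e^{p\cdot x}g(x)$ is constant on fast copies.
2. If $u\in\mathcal U$ and $x\ge u$, then $g(x)\le e^{-\alpha(u)}$. In particular $0\le g\le1$.
3. If in addition $\phi(x)=\phi(u)<\infty$, then $g(x)=e^{-\alpha(u)}$. This is (3.4).

Property 3 and (3.2), with $u=0$, give $\mu(g)\ge\frac12$. We show that the sum (3.1) is negative. Each summand is a *gain*, involving $g(z+y_k')$, minus a *loss*, involving $g(z+y_k)$.

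*Terms that vanish.* Fast edges contribute zero, by property 1. Let $z\in Z_k^=$, and take a minimal $z_0\le z$ in $Z_k^=$. Put $u=z_0+y_k$ and $u'=z_0+y_k'$. Equality of speeds gives
$$\phi(z+y_k)=\phi(u),\qquad\phi(z+y'_k)=\phi(u'),\qquad H(u)=H(u').$$
The last identity gives $p\cdot u-\alpha(u)=p\cdot u'-\alpha(u')$. By property 3, the term vanishes.

*The remaining gains.* Let $z_0$ be minimal in $Z_k^\downarrow$ or in $Z_k^<$, and define $u,u'$ as before. By (H1) and property 2, the gains over $z\ge z_0$ sum to at most
$$\Big(e^\rho\mu({\uparrow}u)+e^{-n(\rho+|q|)}\Big)e^{q\cdot u}\;\cdot\; e^{p\cdot u'-\alpha(u')}\;\cdot\;\epsilon_ke^{-w\cdot z_0}. \tag{3.5}$$
This is zero if $\phi(u')=\infty$. Otherwise the class of its logarithm is less than $s^*$, as we now check.

If $\phi(u)=\infty$, the logarithm of the first factor has class less than $H(u')$. So the class of the logarithm of (3.5) is less than the speed of $u'$, which is at most $s^*$.

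If $\phi(u)<\infty$, that class is $H(u)+[\sigma H(u')]-\operatorname{lev}(z_0,k)$. When $H(u)\neq H(u')$, this is less than the larger of the two speeds, which is at most $s^*$. When $H(u)=H(u')$, it equals their common speed, which is less than $s^*$ because $z_0\notin Z_k^=$.

*One large loss.* An unbalanced copy attaining $s^*$ is a directed cycle. It therefore has an edge from a vertex of speed $s^*$ to a slower vertex, so some $Z_k^\downarrow$ is nonempty. Take $z_0$ minimal in it, and put $u=z_0+y_k$.

Speeds are nonincreasing in $z$, so every $z\ge z_0$ with $\phi(z+y_k)=\phi(u)$ lies in $Z^\downarrow_k$. By (3.2), (H1) and property 3, the losses over these $z$ sum to at least
$$\tfrac12\,\mu({\uparrow}u)\,e^{-\rho}\,\epsilon_k\,e^{w\cdot y_k-\alpha(u)}.$$
By (3.3), the logarithm of this quantity has class $s^*$. It therefore exceeds the sum of the finitely many bounds (3.5). So the sum (3.1) is negative for almost all $n$, contradicting (H2). ∎

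## 4. A barrier function

### 4.1 A tree of aligned pairs

**Lemma 4.** *Given positive integers $N$ and $R$, there is $M\ge1$ such that for every $L>0$ there is a rooted tree of depth $N$ of the following kind. Each non-root node has a label $(t,\tau)\in\mathbb R^2$ and a closed interval $J$ with midpoint $t+\tau$.*

*(T1) The children of a node of depth less than $N$ form a doubly infinite sequence. Their intervals tile $\mathbb R$ from left to right, and $t$ increases from each child to the next by an amount in $[L/M,ML]$.*

*(T2) Each branch has a width $\rho\in[L,ML]$ such that its label vectors $(t_1,\dots,t_N)$ and $(\tau_1,\dots,\tau_N)$ are $(R,\rho)$-aligned. Along the branch, $|\tau_j|\le ML$ and every interval has length in $[L/2,\rho]$.*

*(T3) Each non-root node of depth less than $N$ has a child with the same label, whose interval contains the $L$-neighbourhood of the parent's interval.*

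**Proof.** By scaling, take $L=1$. Put $R_N=R$ and $R_{j-1}=5R_j^4$. We give each node of depth $j$ a width $\rho_j$, at least that of its parent, such that the labels down to it are $(R_j,\rho_j)$-aligned. The root has width $1$.

Consider a node of depth $j-1$, with label vectors $t',\tau'$ and width $\rho'$, and put $r=R_j$. Call the points
$$\frac1k\,(v\cdot t',\,v\cdot\tau'),\qquad v\in\mathbb Z^{j-1},\ \|v\|_\infty\le r,\ k\in\{1,\dots,r\},$$
*special*. The difference of two special points has the same form, with $\|v\|_\infty\le2r^2$ and $k\le r^2$. By alignment, distinct special points differ in both coordinates, in the same direction, by at least $5r^2\rho'$.

Through each special point draw the diagonal segment extending by $\pm(r\rho',r\rho')$. Join consecutive diagonals by straight segments, and extend both ends by half-lines on which $\tau$ is constant. This gives a monotone curve, which we parametrize by $t+\tau\in\mathbb R$.

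Each diagonal is a child of width $4r\rho'$. Cut the rest of the curve into straight pieces of parameter length in $[\rho'/2,\rho']$. Each piece is a child of width $\rho'$. The label of a child is its midpoint, and its interval is its parameter range.

To check alignment, take an integer vector $(v,k)$ of sup norm at most $r$. If $k=0$, the condition is inherited from the parent, since $R_{j-1}\ge4r^2$. If $k\ne0$, the two scalar products form $k$ times the difference between the child's label and a special point. For a diagonal child, this difference is zero or has both coordinates of the same sign and of size at least $5r^2\rho'$. For any other child, both coordinates have the same sign and size at least $r\rho'$. These are the required bounds.

By induction, the widths and the $|\tau_j|$ are bounded in terms of $N$ and $R$. A joining segment has $t$-extent at least $1$ and bounded $\tau$-extent. So $dt/d(t+\tau)$ is bounded below along the curve, and (T1) follows. For (T3), take the child at the special point $(t'_{j-1},\tau'_{j-1})$. ∎

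### 4.2 The barrier

Apply Lemma 4 with $N=2d$ and a value of $R$ to be fixed in Section 5. Take $L$ so large that
$$L\ge3M,\qquad A:=4dML\le e^L/8. \tag{4.1}$$
Descend through the first $d$ levels, choosing at level $i$ a node whose interval contains $\log c_i$. Call the resulting label vectors $\hat t,\hat\tau$. From now on we use only the subtree below this node, with its levels numbered $1,\dots,d$.

A branch is determined by its vector $t$. Call it *sorted* if $t_1\ge\dots\ge t_d$. By (T3), equal entries of a sorted $t$ have equal entries of $\tau$. Let $\mathcal T\subset\mathbb R^d$ be the set of all coordinate permutations of the vectors $t$ of sorted branches. This set is locally finite.

Each $t\in\mathcal T$ comes with a correspondingly permuted $\tau$ and a width $\rho$. Put
$$p=t-\hat t,\qquad q=\tau-\hat\tau,\qquad w=p+q,\qquad\bar x_i=e^{t_i+\tau_i}.$$
By (T2),
$$(p,q)\text{ is }(R,\rho)\text{-aligned},\qquad |q|\le2dM\rho,\qquad |\log(\bar x_i/c_i)-w_i|\le\rho. \tag{4.2}$$

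Write the interval of a node as $[\log a,\log b]$, and let $\Delta\in[3,ML]$ be the increase in $t$ from its left neighbour. Define the *cost* of a node as the sum of $\Delta a$ over the node and all its siblings to the left. Since intervals have length at least $L/2$, the cost lies between $3a$ and $2MLa$.

Let $\Phi(t)$ be the sum of the costs along the sorted branch of $t$. In particular, $\Phi(t)$ is at least a positive constant times $e^{\max_it_i}$.

Along a sorted branch, (T3) gives
$$a_{j+1}\le e^{-L}a_j,\qquad\text{and}\qquad b_{j+1}\le e^{-L}a_j\ \text{ if }t_{j+1}<t_j. \tag{4.3}$$

Put $Y_i(x)=x_i+1$. A probability measure $\mu$ on $\mathbb N^d$ is **pinned at** $t\in\mathcal T$ if, for some $\theta\in\{1,2\}$,
$$\mu\big(e^{(t'-t)\cdot Y}\big)\le4\,e^{\theta(\Phi(t')-\Phi(t))}\qquad\text{for all }t'\in\mathcal T.$$

**Lemma 5.** *If $\mu$ is pinned at $t$, then for every $i$:*

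*(i) $\mu(e^{Y_i})\le\exp(e^{2\rho}\bar x_i)$, and in particular $e^{2\rho}\bar x_i\ge1$;*

*(ii) $\mu(Y_i\le e^{-2\rho}\bar x_i)\le5\exp(-e^{-\rho}\bar x_i/8)$.*

*Moreover, with $C$ depending only on $d,M,L$:*

*(iii) $\log\mu(e^{\eta\cdot Y})\le C\max_{i:\eta_i>0}\bar x_ie^{\eta_i}$ for every nonzero $\eta\in\mathbb R^d_{\ge0}$.*

**Proof.** Relabel the species so that $t$ is sorted, and put $\Sigma_j=\sum_{i\ge j}Y_i$. A *block* is a maximal run of equal entries of $t$. The values $\bar x_i$ agree within a block, and $e^{-\rho}\bar x_j\le a_j\le b_j\le e^\rho\bar x_j$.

Take a sibling of the $j$th node, with $t$-label $s$ and left endpoint $\log a'$. If $j>1$, assume $s\le t_{j-1}$. By (T3), the vector $t'=(t_1,\dots,t_{j-1},s,\dots,s)$ belongs to $\mathcal T$. By (4.3),
$$\theta\big(\Phi(t')-\Phi(t)\big)\le Aa'. \tag{4.4}$$

(i) Let $j$ be the first index of a block, and use the right neighbour of the $j$th node. This is allowed because, when $j>1$, the number $t_{j-1}>t_j$ is itself the $t$-label of a sibling. Here $a'=b_j$ and $(t'-t)\cdot Y\ge3\Sigma_j\ge\Sigma_j+2$. Thus
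$$\mu(e^{\Sigma_j})\le e^{Ab_j}. \tag{4.5}$$
Since $A\le e^\rho$, this proves (i) for every index in the block.

(ii) The labels within a block can be permuted freely, so we may assume that $i=j$ is the last index of its block. Use the left neighbour of the $j$th node, whose $t$-label is $t_j-\Delta$. Then $(t'-t)\cdot Y\ge-\Delta\Sigma_j$, and
$$\Phi(t')-\Phi(t)\le-\Delta a_j+Ae^{-L}a_j\le-\tfrac34\Delta a_j .$$
Markov's inequality gives $\mu(\Sigma_j\le a_j/2)\le4e^{-a_j/4}$. If $j<d$, then (4.1), (4.3) and (4.5) give $\mu(\Sigma_{j+1}\ge a_j/4)\le e^{-a_j/8}$. Hence $\mu(Y_j\le a_j/4)\le5e^{-a_j/8}$, which implies (ii).

(iii) Put $s_0=\max_{\eta_i>0}(t_i+\eta_i)$, and let $j$ be the first index with $t_j<s_0$. Use the first sibling of the $j$th node with $t$-label at least $s_0$. Then $t'\ge t+\eta$ and $a'\le e^{s_0+2ML}$. Now apply (4.4) and $e^{t_i}\le e^{ML}\bar x_i$. The factor $4$ is absorbed using the lower bound on $\bar x_i$ in (i). ∎

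## 5. Proof of Theorem 1(b) and (c)

**Lemma 6.** *The numbers $R$ and $L$ can be chosen, depending only on the network and $K$, so that the following holds. Let $\nu$ be a nonzero subprobability measure on a class $\Gamma$, and let $t\in\mathcal T$ satisfy $Z=\nu(e^{p\cdot Y})<\infty$. Suppose that $\mu=e^{p\cdot Y}\nu/Z$ is pinned at $t$, and that*
$$\nu\big(\mathcal L(e^{p\cdot Y}g)\big)\ge0\quad\text{for all }g:\mathbb N^d\to[0,1]\text{ with }\mu(g)\ge\tfrac12. \tag{5.1}$$
*Then $h=\min_\Gamma p\cdot Y$ exists, and $Z\le2e^h$.*

**Proof.** Put $\beta_k(x)=\lambda_k(x)/(\epsilon_ke^{w\cdot y_k})$ for $x\ge y_k$, and $\beta_k(x)=1$ otherwise. Then (5.1) is (H2).

For $x\ge y$, the ratio $(x)_y/Y^y$ lies between two positive constants depending only on $y$. So (2.1) and (4.2) give
$$\beta_k=e^{O(\rho)}(Y/\bar x)^{y_k}\qquad\text{on }{\uparrow}y_k,$$
with an implied constant depending only on the network and $K$. Let
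$$\Omega=\{x:\ e^{-2\rho}<Y_i/\bar x_i\le e^{3\rho}\text{ for all }i\}.$$

Lemma 5(i) and Jensen's inequality give $\mu\big(\exp(Y_i/(e^{2\rho}\bar x_i))\big)\le e$. The event in Lemma 5(ii) is empty unless $\bar x_i\ge e^{2\rho}$. Consequently
$$\mu(\Omega^c)\le8d\exp(-e^\rho/8),\qquad|\log\beta_k|\le C_1\rho\ \text{ on }\Omega,\qquad\mu(\beta_k^2)\le e^{2C_1\rho},$$
where the positive integer $C_1$ depends only on the network and $K$.

Choose $R=C_1R_0$, which fixes $M$. Then $(p,q)$ is $(R_0,C_1\rho)$-aligned. Choose $L$ to satisfy (4.1) and also
$$2e^{C_1\rho}\sqrt{8d}\,\exp(-e^\rho/16)\le\exp\big(-R_0(C_1+2dM)\rho\big)\qquad\text{for all }\rho\ge L.$$
By the Cauchy–Schwarz inequality and (4.2), condition (H1) holds with $C_1\rho$ in place of $\rho$. Proposition 3 now shows that $p$-minimal states exist in $\Gamma$ and carry at least half of $\mu$. Thus $Z/2\le e^h$. ∎

From here on, $R$, $M$ and $L$ are fixed. In particular, all widths $\rho$ are bounded in terms of the network and $K$.

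### 5.1 Existence and exponential moments

Fix $x_0\in\Gamma$, $r>0$ and $n\ge|x_0|$. Let $\tau_D$ be the exit time from $D=\{x\in\Gamma:|x|\le n\}$, and put
$$\nu(x)=r\int_0^\infty e^{-rs}\,\mathbb P_{x_0}(X_s=x,\ s<\tau_D)\,ds.$$
Dynkin's formula gives, for $f\ge0$,
$$r^{-1}\nu(\mathcal Lf)-\nu(f)+f(x_0)=\mathbb E_{x_0}\big[e^{-r\tau_D}f(X_{\tau_D});\ \tau_D<\infty\big]\ge0. \tag{5.2}$$

The function $t\mapsto\log\nu(e^{p\cdot Y})-\Phi(t)$ tends to $-\infty$ as $|t|\to\infty$. Indeed, $\nu$ has finite support, $Y_i\ge1$, and $\Phi$ grows exponentially in $\max_it_i$. Let $t$ be a maximizer. The corresponding tilted measure $\mu$ is pinned at $t$.

We claim that $Z\le2e^{p\cdot Y(x_0)}$. Otherwise every $f=e^{p\cdot Y}g$ as in (5.1) satisfies $\nu(f)\ge Z/2\ge f(x_0)$. Then (5.2) gives (5.1), and Lemma 6 gives a contradiction.

By maximality, for all $t'\in\mathcal T$ and $p'=t'-\hat t$,
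$$\nu(e^{p'\cdot Y})\le2e^{\Phi(t')+W},\qquad W=\max_{t\in\mathcal T}\big(p\cdot Y(x_0)-\Phi(t)\big)<\infty. \tag{5.3}$$
The set $\mathcal T$ contains vectors with all coordinates arbitrarily large. So all exponential moments of $\nu$ are bounded uniformly in $r$ and $n$.

Taking $f=1$ and $f=1_D$ in (5.2) gives $\mathbb E_{x_0}e^{-r\tau_D}=-r^{-1}\nu(\mathcal L1_D)$. By (5.3), this tends to zero as $n\to\infty$. Hence the chain does not explode.

After letting $n\to\infty$, the measures $\nu$ are tight as $r\to0$. The irreducible chain on $\Gamma$ is therefore positive recurrent, and these measures converge to $\pi$. By Fatou's lemma, $\pi$ satisfies (5.3).

### 5.2 The measures $\pi$ and $\pi^0$ are pinned at the same point

Put $\Lambda(t)=\log\pi(e^{p\cdot Y})$. By (5.3), $\Lambda-2\Phi\to-\infty$ as $\max_it_i\to\infty$. The same holds when $\max_it_i$ is bounded above and $\min_it_i\to-\infty$, since $Y_i\ge1$. So $\Lambda-2\Phi$ has a maximizer $t$, and the corresponding tilt of $\pi$ is pinned at $t$.

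Because $\pi$ is stationary and has all exponential moments, (5.1) holds with equality. Lemma 6 gives
$$\max(\Lambda-2\Phi)\le h-2\Phi(t)+\log2,\qquad h=\min_\Gamma p\cdot Y. \tag{5.4}$$

The same argument, with the same tree, applies to mass-action kinetics with constants $\kappa^0$. Denote its objects by $\Lambda^0,t^0,h^0$. Clearly $h^0\le\Lambda(t^0)$, so
$$\max(\Lambda^0-2\Phi)\le\Lambda(t^0)-2\Phi(t^0)+\log2\le h-2\Phi(t)+\log4. \tag{5.5}$$
On $\Gamma$ we have $e^{(t'-t)\cdot Y}\le e^{p'\cdot Y-h}$. Therefore (5.4) and (5.5) show that $\pi$ and $\pi^0$ are themselves both pinned at $t$.

### 5.3 The tail bounds

Apply Lemma 5(i) and (ii) to $\pi^0$. Together with $m_i=\pi^0(Y_i)\ge1$, they show that $m_i/\bar x_i$ lies between two positive constants. Lemma 5(ii), applied to $\pi$, now gives Theorem 1(c).

Let $\Psi(\eta)=\log\mathsf Ee^{\eta\cdot X}$. Lemma 5(iii) gives
$$\Psi(\eta)\le C\sum_{i:\eta_i>0}m_ie^{\eta_i}\qquad(\eta\ge0).$$
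Let $B=\{i:\eta_i<1/d\}$, and obtain $\eta'$ from $\eta$ by setting the coordinates in $B$ to zero. Then $\eta$ is a convex combination of $\eta'$ and the vectors $\eta'+e_i$, $i\in B$, where $\eta'+e_i$ has weight $\eta_i$. By convexity of $\Psi$,
$$\Psi(\eta)\le C\sum_{i\notin B}m_ie^{\eta_i}+Ce\sum_{i\in B}m_i\eta_i\le C'\sum_im_i(e^{\eta_i}-1).$$

This is the first bound in Theorem 1(b). For $s_i=1+u_i/m_i$, the binomial theorem gives $(X)_u\le m^us^X$. Hence $\mathsf E(X)_u\le m^ue^{C'|u|}$, which is the second bound. The third follows from $x!\,\pi(x)\le\mathsf E(X)_x$. ∎

## 6. Proof of Theorem 1(a)

Write $F(u)=\mathsf E(X)_u$ and $F^0(u)=\mathsf E^0(X)_u$. From (1.1),
$$c^{-u}F^0(u)=Z_\Gamma^{-1}\sum_{z\in\mathbb N^d:\ z+u\in\Gamma}\frac{c^z}{z!}.$$
Consequently
$$c^{-u}F^0(u)=c^{-u'}F^0(u')\qquad\text{if }u\sim u'. \tag{6.1}$$
Parts (b) and (c) have been proved for all weakly reversible networks, so we may apply them to enlargements of the given network.

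**Lemma 7.** *If $u\sim u'$, then $c^{-u'}F(u')\le Cc^{-u}F(u)$, where $C$ depends only on the network, $K$, $u$ and $u'$.*

**Proof.** We may assume $F(u')>0$. Add a species $\mathsf Z$ and the mass-action reactions
$$u'\to u+\mathsf Z,\qquad u+\mathsf Z\to u',$$
with rate constants $\varepsilon c^{-u'}$ and $\varepsilon c^{-u}$ respectively. The enlarged reference system is complex balanced at $(c,1)$, and (1.3) holds with the same $K$. The set $\Gamma\times\mathbb N$ is a class, with product form $\pi^0\otimes\mathrm{Poisson}(1)$.

By part (b), the stationary laws $\pi_\varepsilon$ of the enlarged chain have moments bounded uniformly in $\varepsilon$. Also $\mathsf E_\varepsilon X_{\mathsf Z}\le C$, with $C$ as in the statement. Stationarity of the mean of $X_{\mathsf Z}$ gives
$$c^{-u'}\mathsf E_\varepsilon(X)_{u'}=c^{-u}\,\mathsf E_\varepsilon\big[(X)_uX_{\mathsf Z}\big].$$

Take a weak limit point as $\varepsilon\to0$. On each slice $\Gamma\times\{j\}$ it solves the stationary equations of the original chain, so it is a multiple of $\pi$ there. Thus $X_{\mathsf Z}$ is independent of the other species in the limit. Passing to the limit in the displayed identity proves the lemma. ∎

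**Lemma 8.** *For every $u\in\mathbb N^d$ and $\varepsilon>0$ there is $\varepsilon'>0$, depending only on the network, $K$, $u$ and $\varepsilon$, such that $\pi^0({\uparrow}u)\ge\varepsilon$ implies $\pi({\uparrow}u)\ge\varepsilon'$.*

**Proof.** Otherwise there is a sequence of systems and classes with $\pi^0({\uparrow}u)\ge\varepsilon$ and $\pi({\uparrow}u)\to0$. Pass to a subsequence along which $m_i$ is bounded for $i$ in a set $B$, and $m_i\to\infty$ for $i\notin B$.

By parts (b) and (c), the following holds under both laws. The vector $X_B$ is tight, and with probability tending to one, $X_i\ge m_i/C$ for all $i\notin B$. Along a further subsequence there are therefore fixed $a,a'\in\mathbb N^B$, with $a'\ge u_B$, such that
$$\pi\big(X_B=a,\ X_i\ge m_i/C\ \forall i\notin B\big)\quad\text{and}\quad\pi^0\big(X_B=a',\ X_i\ge m_i/C\ \forall i\notin B\big)$$
are bounded away from zero.

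Take one sufficiently late member of the sequence. Choose states $v$ and $v'$ of its class in the first and second event respectively. Then $v\sim v'$ and $v'\ge u$. Keep $v,v'$ fixed from now on.

Far along the sequence, up to constants independent of the index, we have
$$F(v)\gtrsim m^v\gtrsim F^0(v),\qquad F^0(v')\gtrsim m^{v'}.$$
Lemma 7 and (6.1) give
$$F(v')\gtrsim c^{v'-v}F(v)=\frac{F^0(v')}{F^0(v)}F(v)\gtrsim m^{v'}.$$
By part (b), $\mathsf E\big[(X)_{v'}^2\big]\lesssim m^{2v'}$. The Cauchy–Schwarz inequality yields $\pi({\uparrow}v')\gtrsim1$. This contradicts $\pi({\uparrow}u)\to0$. ∎

**Proof of Theorem 1(a).** If $\Gamma$ contains no state $x\ge u$, both moments vanish. Otherwise add two species $\mathsf A$ and $\mathsf B$. Replace every reaction $y\to y'$ by $y+\mathsf A\to y'+\mathsf A$, multiplying its rate by $x_{\mathsf A}$. Add the mass-action reactions
$$u+\mathsf A\to\mathsf B,\qquad\mathsf B\to u+\mathsf A,$$
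with rate constants $1/F^0(u)$ and $1$ respectively.

The new network depends only on the old one and on $u$. Its reference system is complex balanced at $(c,\,1,\,c^u/F^0(u))$, and (1.3) holds with the same $K$.

The states $(x,1,0)$ with $x\in\Gamma$, together with the states $(x-u,0,1)$ with $x\in\Gamma\cap{\uparrow}u$, form a class. A state of the second kind is adjacent only to $(x,1,0)$. So the stationary weights of the two kinds of state are proportional to
$$\pi(x)\qquad\text{and}\qquad\pi(x)(x)_u/F^0(u).$$
The stationary odds of $\mathsf B$ against $\mathsf A$ are therefore $F(u)/F^0(u)$.

In the reference system, each of $\mathsf A$ and $\mathsf B$ is present with probability $\frac12$. By Lemma 8, applied to the new network, both probabilities are bounded below in the actual system. Hence $F(u)/F^0(u)$ is bounded above and below, in terms of the network, $K$ and $u$ only. ∎

## 7. Proof of Theorem 2

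Choose $\kappa^0$ and $K$ as in Section 1.3. By the Horn–Jackson theorem [14], a complex balanced system has a complex balanced equilibrium in every positive compatibility class. Let $b$ be the one in $P$. The constants $V^{1-|y|}\kappa^0_{y\to y'}$ are complex balanced at $Vb$. So Theorem 1 applies with constants independent of $V$.

**A Lipschitz estimate.** Let $\mathbb L$ be the lattice generated by the reaction vectors. By weak reversibility, every vector in a basis of $\mathbb L$, and its negative, is a sum of reaction vectors.

Let $B\subset\mathbb R^d_{>0}$ be a compact convex neighbourhood of $\xi_0$, and let $x,x'\in(x_V+\mathbb L)\cap VB$. Interleaving the basis steps gives a sequence of $O(|x-x'|)$ reactions from $x$ to $x'$ that stays within a bounded distance of the segment between them. For large $V$, all rates along it are of order $V$. In particular, all points of $(x_V+\mathbb L)\cap VB$ belong to $\Gamma_V$.

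Stationarity gives $\pi_V(x+\zeta_k)\sum_j\lambda_j(x+\zeta_k)\ge\pi_V(x)\lambda_k(x)$. Using this along such paths in both directions, we get
$$|\log\pi_V(x)-\log\pi_V(x')|\le C_B|x-x'|\qquad(x,x'\in\Gamma_V\cap VB). \tag{7.1}$$

**Confinement.** The product form on $\Gamma_V$ is the law $\mathrm{Poisson}(Vb)$ conditioned on $\Gamma_V$. The class contains a point at distance $o(V)$ from $Vb$, so the conditioning event has probability $e^{-o(V)}$. Poisson tail bounds then give $m/V\to b$.

By Theorem 1(b) and (c), there is a compact box $Q\subset\mathbb R^d_{>0}$ such that $\pi_V(X/V\notin Q)$ is exponentially small in $V$.

**Part (a).** Let $\mathcal A$ be the union of all two-sided trajectories of (1.4) contained in $Q\cap P$. It is compact and invariant. Fix $T,\varepsilon>0$, and run the stationary chain on $[-T,T]$.

The stationary flux out of $VQ$ equals the flux into it. The latter is at most $O(V)\,\pi_V(X/V\notin Q)$. So, except with exponentially small probability, $X/V$ stays in $Q$ throughout $[-T,T]$.

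While it does, the process
$$\frac{X_s-X_{-T}}V-\int_{-T}^sf(X_r/V)\,dr$$
differs by $O(1/V)$ from a martingale with jumps of size $O(1/V)$ occurring at rate $O(V)$. By the exponential martingale inequality (see [15]), its norm stays below $\varepsilon$, except with exponentially small probability.

For $T$ and $V$ large and $\varepsilon$ small, every path with these two properties lies in $O$ at time $0$. Otherwise the Arzelà–Ascoli theorem would give a two-sided trajectory in $Q\cap P$ through a point outside $\mathcal A$. This proves exponential concentration, and it also shows that $\mathcal A$ is nonempty.

Kurtz's theorem [16] states that if $X_0/V$ converges, then $X/V$ converges in probability to the corresponding solution of (1.4), uniformly on compact time intervals on which that solution exists. Hence limits of the stationary laws are invariant measures.

A globally asymptotically stable equilibrium attracts compact subsets of $P$ uniformly. It is therefore the only nonempty compact invariant subset of $P$, which proves the last assertion of (a).

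**Part (b).** The set $VQ$ contains $O(V^d)$ states, so one of them has probability at least a constant times $V^{-d}$. Together with (7.1) and the Arzelà–Ascoli theorem, this gives subsequential convergence to a locally Lipschitz function $I\ge0$ on $P$ with $\min I=0$.

Part (a) bounds $I$ away from zero outside each neighbourhood of $\mathcal A$. The growth bound follows from $\pi_V(x)\le(Cm)^x/x!$ and Stirling's formula.

Let $\xi(s)$ be a trajectory in $P$, and take $x\in\Gamma_V$ with $x/V\to\xi(0)$. By Kurtz's theorem, the chain started at $x$ is within $o(V)$ of $V\xi(s)$ at time $s\ge0$, with probability at least $\frac12$. By stationarity, some state in that region has probability at least a constant times $V^{-d}\pi_V(x)$. Thus $I(\xi(s))\le I(\xi(0))$.

Finally, suppose $\psi$ is $C^1$ and $I-\psi$ has a strict local minimum on $P$ at $\xi$. Then $-V^{-1}\log\pi_V(x)-\psi(x/V)$ has local minimizers $x\in\Gamma_V$ with $x/V\to\xi$. At these points,
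$$\frac{\pi_V(x-\zeta_k)}{\pi_V(x)}\le e^{\zeta_k\cdot\nabla\psi(\xi)+o(1)}.$$
The stationary equation at $x$ shows that the left side of (1.5), with $\nabla\psi$ in place of $\nabla I$, is nonnegative. At a strict local maximum the same argument shows that it is nonpositive. Where $I$ is differentiable, test functions of both kinds exist with gradient $\nabla I(\xi)$. This proves (1.5). ∎

## References

1. D. F. Anderson, G. Craciun, T. G. Kurtz, *Product-form stationary distributions for deficiency zero chemical reaction networks*, Bull. Math. Biol. 72 (2010).
2. D. Cappelletti, C. Wiuf, *Product-form Poisson-like distributions and complex balanced reaction systems*, SIAM J. Appl. Math. 76 (2016).
3. G. Craciun, A. Dickenstein, A. Shiu, B. Sturmfels, *Toric dynamical systems*, J. Symbolic Comput. 44 (2009).
4. D. F. Anderson, J. Kim, *Some network conditions for positive recurrence of stochastically modeled reaction networks*, SIAM J. Appl. Math. 78 (2018).
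5. A. Agazzi, D. F. Anderson, D. Cappelletti, L. Laurence, J. C. Mattingly, *A proof of the chemical recurrence conjecture in two dimensions*, arXiv:2611.31221.
6. D. Cappelletti, G. Cuniberti, *Positive recurrence of weakly reversible stochastic reaction networks with mass-action kinetics*, arXiv:2611.32819.
7. S. Peng, C. Deng, Y. Zou, R. Li, *Weakly reversible stochastic mass-action systems are positive recurrent*, arXiv:2611.36789.
8. D. F. Anderson, G. Craciun, M. Gopalkrishnan, C. Wiuf, *Lyapunov functions, stationary distributions, and non-equilibrium potential for reaction networks*, Bull. Math. Biol. 77 (2015).
9. Z. Fang, C. Gao, *Lyapunov function partial differential equations for chemical reaction networks: some special cases*, SIAM J. Appl. Dyn. Syst. 18 (2019).
10. A. Agazzi, A. Dembo, J.-P. Eckmann, *Large deviations theory for Markov jump models of chemical reaction networks*, Ann. Appl. Probab. 28 (2018).
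11. S. Liang, P. De Los Rios, D. M. Busiello, *Thermodynamic space of chemical reaction networks*, arXiv:2407.11498.
12. OpenAI, *Boundedness and persistence of weakly reversible mass-action systems*, preprint, September 2026.
13. C. Eder, J.-C. Faugère, *A survey on signature-based algorithms for computing Gröbner bases*, J. Symbolic Comput. 80 (2017).
14. F. Horn, R. Jackson, *General mass action kinetics*, Arch. Rational Mech. Anal. 47 (1972).
15. R. W. R. Darling, J. R. Norris, *Differential equation approximations for Markov chains*, Probab. Surveys 5 (2008).
16. T. G. Kurtz, *The relationship between stochastic and deterministic models for chemical reactions*, J. Chem. Phys. 57 (1972).
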